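\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sieg}{\mathcal{S}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\Norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\form}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Zaremba's conjecture on the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost every Gaussian integer, and almost every Gaussian prime, is the denominator of a Heisenberg continued fraction whose digits are bounded by a fixed constant. In the Heisenberg groups of dimension at least seven we prove the full analog of Zaremba's conjecture: every nonzero Gaussian integer is the denominator of a rational point of absolutely bounded type.
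\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounded digits and a brief summary of results}

The Siegel model of the Heisenberg group of dimension $2n+1$ is
\[
\Sieg_n=\{(u,v)\in\C^n\times\C:|u|^2=2\Re v\},
\]
with product $(u,v)*(u',v')=(u+u',v+\overline u\cdot u'+v')$. It carries the norm $\Norm{(u,v)}=|v|^{1/2}$ and the distance $d(h,h')=\Norm{h^{-1}*h'}$. A rational point can be written in lowest terms as $(r/q,p/q)$, with $r\in\Z[i]^n$ and $p,q\in\Z[i]$. We call $q$, which is determined up to a unit, its \emph{denominator}.

Lukyanenko and Vandehey \cite{LV} defined continued fractions on $\Sieg_1$. Fix a fundamental domain $K$ for left translation by integer points, with piecewise smooth boundary and $\sup_{h\in K}\Norm h<1$. Let $[h]$ be the integer point with $h\in[h]*K$, and let $\iota(u,v)=(-u/v,1/v)$. The digits $\gamma_k$ and iterates $h_k$ of $h$ are
\[
\gamma_0=[h],\quad h_0=\gamma_0^{-1}*h,\qquad \gamma_{k+1}=[\iota h_k],\quad h_{k+1}=\gamma_{k+1}^{-1}*\iota h_k .
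\]
The expansion stops when $h_k=(0,0)$, which happens exactly for rational points. Vandehey \cite{V} determined how well the convergents approximate $h$. It was later shown that the points with bounded digits are the badly approximable points, and that they have full Hausdorff dimension \cite{LV2}.

Our subject is the arithmetic counterpart of these results: which denominators occur when the digits are bounded? We show that almost all of them do. The question also makes sense in $\Sieg_n$, and for $n\ge3$ we show that all of them do.

\subsection{Zaremba's conjecture for regular continued fractions}

Zaremba \cite{Zaremba} conjectured that there is a constant $A$ such that every positive integer is the denominator of a reduced fraction with partial quotients at most $A$. The model for our work is the following.

\begin{thm}[Bourgain and Kontorovich \cite{BK}]
With $A=50$, Zaremba's conjecture holds for a set of integers of density one.
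\end{thm}

Huang \cite{Huang} lowered the bound to $5$. Recent preprints of Shkredov \cite{Shkredov} and Zhang \cite{Zhang} announce the full conjecture with a large $A$, by way of expansion in $\mathrm{SL}_2(\Z/q\Z)$. We make no use of them.

For complex continued fractions, Gonz\'alez Robert, Hussain and Shulga \cite{GHS} proved the analogous conjecture for powers of certain Gaussian integers, and Sarkar \cite{Sarkar} and Lee \cite{Lee} proved counting theorems. All of these results concern real hyperbolic space. We know of no earlier result on this problem for the Heisenberg groups, which bound complex hyperbolic space.

\subsection{New results}

We say that a rational point $h\in\Sieg_n$ is \emph{of type $M$} if
\[
d(h,h')\ge\frac1{M|q'|}
\]
for every rational point $h'\ne h$, where $q'$ is the denominator of $h'$. This is the form that boundedness of the digits takes when no algorithm has been chosen (see Lemma \ref{lem:digits}).

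\begin{thm}\label{thm:all}
There is an absolute constant $M$ such that, for every $n\ge3$, every nonzero Gaussian integer is the denominator of a rational point of type $M$ in $\Sieg_n$.
\end{thm}

\begin{thm}\label{thm:almost}
There is a constant $A=A(K)$ with the following property. Let $\mathcal E$ be the set of Gaussian integers that are not the denominator of any rational point of $\Sieg_1$ whose digits all have norm at most $A$. Then, as $Q\to\infty$,
\[
\#\{q\in\mathcal E:|q|\le Q\}=o(Q^2),\qquad
\#\{q\in\mathcal E\text{ prime}:|q|\le Q\}=o\Bigl(\frac{Q^2}{\log Q}\Bigr).
\]
\end{thm}

The proof gives the same conclusion for points of bounded type in $\Sieg_2$. We do not obtain the full conjecture for $n=1$ or $n=2$, and we have not computed $M$ or $A$. Section \ref{sec:digression} explains why the case $n=1$ is special.

Following \cite{BK}, we write a denominator as an inner product of two vectors, each generated by a semigroup of nearly full dimension, and apply the circle method. The new difficulty is that these vectors lie on a Hermitian cone. The cone is sparse in the integer lattice, so the usual bilinear estimates lose a fixed power however large the digits may be.

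We avoid this loss by taking one of the vectors from a cone of one dimension less. The other vector then enters only through a projection, and the projected cone is nearly dense in its lattice. What remains is a diophantine estimate for pairs of vectors on the smaller cone. We need no spectral theory of thin groups.

\section{Background}\label{sec:background}

We write $\OO=\Z[i]$ and $e(z)=\exp(2\pi i\Re z)$. For vectors, $(z,z')=\sum z_j\overline{z_j'}$ and $|z|^2=(z,z)$. For matrices, $\Norm g$ is the operator norm. The notation $X\asymp X'$ means $X\ll X'\ll X$.

\subsection{The cone}

Let $n\ge0$, and write vectors of $\C^{n+2}$ as $z=(q,r,p)$ with $r\in\C^n$. Put
\[
J=\begin{pmatrix}0&0&-1\\0&I&0\\-1&0&0\end{pmatrix},\qquad
T_{(u,v)}=\begin{pmatrix}1&0&0\\u&I&0\\v&u^\dagger&1\end{pmatrix},\qquad
o=(1,0,0).
\]
Both $J$ and $T_h$, $h\in\Sieg_n$, preserve the form $\form{z,z'}=(Jz,z')$. Let $G=G_n$ be the special unitary group of this form, and let $\Gamma=\Gamma_n$ be its subgroup of matrices over $\OO$. We embed $\C^{n+1}$ in $\C^{n+2}$ by setting $r_n=0$, so that $\Gamma_{n-1}\subset\Gamma_n$.

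A nonzero vector is \emph{isotropic} if $\form{z,z}=0$. Rational points of $\Sieg_n$ correspond to primitive isotropic vectors with $q\neq0$, and $d(h,h')^2=|\form{z,z'}|/|qq'|$. Thus $z$ gives a point of type $M$ exactly when
\begin{equation}\label{eq:type}
|\form{z,z'}|\,|q'|\ge|q|/M^2
\end{equation}
for all integral isotropic $z'$ with $q'\ne0$ that are not proportional to $z$.

An isotropic vector has $|z|=|q+p|$, and $s(z)=(q-p,\sqrt2\,r)/(q+p)$ lies on the unit sphere of $\C^{n+1}$. A direct computation gives
\begin{equation}\label{eq:rho}
|\form{z,z'}|=\tfrac12|z||z'|\,\rho(z,z')^2,\qquad \rho(z,z'):=|1-(s(z),s(z'))|^{1/2}.
\end{equation}
Here $\rho$ is a metric on isotropic lines, and a ball of radius $t\le1$ has measure $\asymp t^{2n+2}$ \cite[Section 5.1]{Rudin}. Also $|s(z)-s(z')|\le\sqrt2\,\rho(z,z')$. We record three further facts.

\begin{enumerate}
\item[(F1)] Non-proportional integral isotropic vectors satisfy $|\form{z,z'}|\ge1$. If their lengths are $O(Z)$, then $\rho(z,z')\gg1/Z$.
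\item[(F2)] A complex subspace of dimension $j\ge2$ contains $O(1+t^{2-2j})$ isotropic lines that are $t$-separated. Indeed, if it contains more than one, its isotropic lines form a subsphere on which $\rho$ is the metric of the case $n=j-2$, scaled by a factor at most $1$.
\item[(F3)] For each $z$ there are $O_C(1)$ elements $\gamma\in\Gamma$ with $\gamma o=z$ and $\Norm\gamma\le C|z|$. Indeed, write $\gamma=ka\nu$ in Iwasawa coordinates, with $\nu$ unipotent and fixing $o$. Then $z$ determines $a$, and determines $k$ up to the centralizer of $a$, while the norm bound keeps $\nu$ bounded. So $\gamma^{-1}\gamma'$ is bounded for any two such elements.
\end{enumerate}

Let $\Gamma(D)$ be the principal congruence subgroup of level $D$, and normalize Haar measure so that $G/\Gamma$ has volume $1$. The set $\{\Norm g\le Z\}$ has volume $\asymp Z^{2n+2}$ for $Z\ge2$. Our one deep input is property $(\tau)$ \cite{Clozel}, in the form used by Gorodnik and Nevo \cite[Sections 4 and 5]{GN}. There is $\kappa_0>0$ such that, for every bounded Borel set $B\subset G$, the averaging operator of $B$ on $L^2_0(G/\Gamma(D))$ has norm $O(\operatorname{vol}(B)^{-\kappa_0})$, uniformly in $D$. We need the following weighted form of their counting theorem.

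\begin{lemma}\label{lem:count}
There is $\kappa=\kappa(n)>0$ with the following property. Let $\Phi:G\to\C$ be supported on $\Norm g\le Z$, with $|\Phi|\le1$. Suppose that $\Lambda\ge1$ and that $|\Phi(agb)-\Phi(g)|\le\Lambda\epsilon$ whenever $a,b$ are within $\epsilon$ of the identity. Then for every $D$ and every $\gamma_0\in\Gamma$,
\[
\sum_{\gamma\in\gamma_0\Gamma(D)}\Phi(\gamma)=\frac1{[\Gamma:\Gamma(D)]}\int_G\Phi+O(\Lambda Z^{2n+2-\kappa}).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the normalized indicator of a symmetric $\epsilon$-neighborhood of the identity. Replacing $\Phi$ by $\chi*\Phi*\chi$ changes the sum by $O(\Lambda\epsilon Z^{2n+2})$. The new sum is a matrix coefficient of $\Phi$ on $L^2(G/\Gamma(D))$ between two periodizations of $\chi$, each of squared norm $\asymp\epsilon^{-\dim G}$. The constant functions give the main term. Since $\Phi$ is a superposition of indicator functions, the rest is $O(Z^{(2n+2)(1-\kappa_0)}\epsilon^{-\dim G})$. Take $\epsilon$ to be a small negative power of $Z$.
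\end{proof}

\subsection{Points of bounded type}

\begin{lemma}\label{lem:digits}
If $h\in\Sieg_1$ is of type $M$, then $\Norm{\gamma_k}\ll_K M+1$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Suppose $h_k\neq(0,0)$. By \cite[Proposition 9 and Theorem 11]{V}, the distance from $h$ to its $k$th convergent is $\asymp_K\Norm{h_k}/|q_k|$, where $q_k$ is the denominator of that convergent. Hence $\Norm{h_k}\gg1/M$, and $\Norm{\gamma_{k+1}}\le\Norm{\iota h_k}+1\ll M+1$.
\end{proof}

An integer translation changes neither type nor denominator, so we may always arrange $\gamma_0=(0,0)$.

Call an integral isotropic vector $z$ \emph{$c$-good} if $|\form{z,z'}||z'|\ge c|z|$ for every integral isotropic $z'$ not proportional to $z$. The next two lemmas are versions of the stability of quasi-geodesics. Their constants do not depend on $n$.

\begin{lemma}\label{lem:good}
Let $z_0=o$ and $z_j=g_jz_{j-1}$, where $g_j\in\Gamma$, $\Norm{g_j}\le C$ and $|z_j|\ge2|z_{j-1}|$. Then each $z_k$ is $c$-good, with $c>0$ depending only on $C$.
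\end{lemma}

\begin{proof}
Given $z'=z_k'$, put $z'_{j-1}=g_j^{-1}z'_j$, $t_j=|z'_j|/|z_j|$ and $\rho_j=\rho(z_j,z_j')$. By \eqref{eq:rho},
\[
\rho_j^2|z_j|^2t_j=2|\form{z_k,z'}|\quad\text{for all }j .
\]
Since $\Norm{g_j^{-1}}=\Norm{g_j}\le C$, we have $t_{j-1}=t_j(1+O(\rho_j))$. So there is $c_0>0$ such that $\rho_j\le c_0$ implies $\rho_{j-1}\ge\frac32\rho_j$.

Let $j$ be the largest index with $\rho_j>c_0$, or $j=0$ if there is none. Then $\sum_{l>j}\rho_l\ll1$, so $t_j\asymp t_k$. If $\rho_j>c_0$, then $|\form{z_k,z'}|t_j=\frac12\rho_j^2|z_j'|^2\gg1$. If $j=0$, then $t_0\ge1$ and the same bound follows from (F1). Hence $|\form{z_k,z'}|t_k\gg1$.
\end{proof}

Let $U$ and $U'$ be the sets of isotropic vectors with $|p|\le|q|/4$ and $|p|\le|q|/2$ respectively. Since $|r|^2\le2|p||q|$, we have
\begin{equation}\label{eq:UU}
|(w,y)|\asymp|w||y|\qquad(w,y\in U).
\end{equation}

\begin{lemma}\label{lem:glue}
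If $w,y\in U\cap\Gamma o$ are $c$-good, then $(w,y)$ is the denominator of a rational point of type $O_c(1)$.
\end{lemma}

\begin{proof}
Write $y=\gamma o$. Then $\gamma^\dagger=J\gamma^{-1}J\in\Gamma$, and $z=\gamma^\dagger w$ is primitive and isotropic with first coordinate $q=(w,y)$. Take $z'$ as in \eqref{eq:type} and write $z'=\gamma^\dagger z''$. Then
\[
|\form{z,z'}|\,|q'|=|\form{w,z''}|\,|\form{Jy,z''}| .
\]
The vector $Jy$ is $c$-good, and $\rho(w,Jy)\gg1$ by \eqref{eq:UU}. So $z''$ is at distance $\gg1$ from one of $w$ and $Jy$. Apply \eqref{eq:rho} to that vector and goodness to the other. The product is then $\gg c|w||y|\ge c|q|$.
\end{proof}

\subsection{Large alphabets}

Let $\Sigma=\Sigma_n$ be the semigroup of $\gamma\in\Gamma$ with $\gamma U'\subset U$. We have
\begin{equation}\label{eq:growth}
|\gamma z|\asymp\Norm\gamma|z|,\qquad\Norm{\gamma\gamma'}\asymp\Norm\gamma\Norm{\gamma'}\qquad(\gamma,\gamma'\in\Sigma,\ z\in U).
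\end{equation}
To see this, note that the first coordinate of $\gamma z$ is $\form{z,\gamma^{-1}Jo}$, and that $\gamma^{-1}Jo\notin U'$. By \eqref{eq:rho}, $|\gamma z|\asymp|z||\gamma^{-1}Jo|$ on $U$. Since $U$ spans $\C^{n+2}$, it follows that $|\gamma^{-1}Jo|\asymp\Norm\gamma$.

Call $\gamma\in\Sigma$ \emph{expanding} if $|\gamma z|\ge2|z|$ on $U$. The next construction is in the spirit of Bishop and Jones \cite{BJ}.

\begin{lemma}\label{lem:alphabet}
For each $\delta\in(0,1)$ there is a finite set $\mathcal A_n\subset\Sigma_n$ of expanding elements such that the sets $\gamma U$, $\gamma\in\mathcal A_n$, are disjoint and $\#\mathcal A_n\ge\max_{\gamma\in\mathcal A_n}\Norm\gamma^{2n+2-\delta}$.
\end{lemma}

\begin{proof}
Let $B$ be large. If $\Norm g\ge B$ and $|g_{11}|/\Norm g$ is close to $1$, then $g/g_{11}$ is close to the projection onto $o$. Such a $g$ maps $U'$ into $U$ and at least doubles lengths on $U$. By the Cartan decomposition, those with $B\le\Norm g\le2B$ have volume $\gg B^{2n+2}$. Lemma \ref{lem:count}, with a Lipschitz cutoff in $\Norm g/B$ and $|g_{11}|/\Norm g$, then gives $\gg B^{2n+2}$ of them in $\Gamma$.

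By \eqref{eq:rho} and \eqref{eq:growth}, each $\gamma U$ lies within distance $O(1/B)$ of $\gamma o$. By (F1) and (F3), it meets only $O(1)$ of the others. So we can keep a positive proportion with disjoint images, which suffices for large $B$.
\end{proof}

We fix a small absolute $\delta\le1/100$, to be specified in Section \ref{sec:minor}. From now on implied constants may depend on the alphabets. A word $\gamma$ of length $k$ in $\mathcal A_n$ has norm at least $2^k$, and we give it the weight
\begin{equation}\label{eq:weight}
\wt(\gamma)=(\#\mathcal A_n)^{-k}\le\Norm\gamma^{-(2n+2)+\delta}.
\end{equation}
For $X\ge1$, let $\mathcal W_n(X)$ be the set of words of norm at least $X$ having no proper prefix of norm at least $X$. These words have norm $\asymp X$, and their images $\gamma U$ are disjoint.

Every infinite sequence of letters has exactly one prefix in $\mathcal W_n(X)$, so $\wt$ is a probability measure on $\mathcal W_n(X)$. By \eqref{eq:growth} such a sequence has $O(1)$ prefixes of norm $\asymp X$, so all the words of norm $\asymp X$ have total weight $O(1)$.

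\subsection{The circle method}

Let $n\in\{1,3\}$, let $Q$ be large, and put
\[
(Y,s)=\begin{cases}(Q^{1/5},\,2),&n=1,\\(Q^{1/3+1/100},\,1),&n=3,\end{cases}\qquad W=Q/Y .
\]
A \emph{seed} is a random vector $w_0\in U\cap\Gamma_no$ that takes finitely many values, all of length $\asymp L$ for some $L\ge1$. We always take $Q$ large in terms of $L$. Choose $\gamma\in\mathcal W_n(W/L)$ and $\gamma'\in\mathcal W_{n-1}(Y)$ according to their weights, independently of each other and of $w_0$. Set
\[
w=\gamma w_0,\qquad y=\gamma'o .
\]
Then $|w|\asymp W$ and $|y|\asymp Y$. For $\theta\in\C/\OO$ let $S(\theta)=\E\,e((w,y)\overline\theta)$, so that
\[
\Prob\bigl((w,y)=q\bigr)=\int_{\C/\OO}S(\theta)e(-q\overline\theta)\,d\theta .
\]
Write $\den\vartheta$ for the denominator of $\vartheta\in\Q(i)/\OO$. The major arcs $\Maj(R)$ consist of all $\theta$ within $R/Q$ of some $\vartheta$ with $|\den\vartheta|\le R$.

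\begin{prop}\label{prop:minor}
For all $R\ge1$,
\[
\int_{\theta\notin\Maj(R)}|S(\theta)|^s\,d\theta\ll Q^{-2}R^{-1/50}.
\]
The implied constant depends on the seed only through the constants in $|w_0|\asymp L$.
\end{prop}

By strong approximation \cite[Theorem 7.12]{PR}, $\Gamma_n$ is dense in $\prod_\ell G_n(\Z_\ell)$. Let $\mu=\bigotimes_\ell\mu_\ell$ be the law of the first coordinate of $ko$, where $k$ is Haar-random in this product. It is a measure on $\widehat\OO=\prod_\ell\OO_\ell$, where $\OO_\ell=\OO\otimes\Z_\ell$. Put
\[
\widehat\mu(\vartheta)=\int e(q\overline\vartheta)\,d\mu(q),\qquad
\Sing_R(q)=\sum_{|\den\vartheta|\le R}\widehat\mu(\vartheta)e(-q\overline\vartheta).
\]

\begin{prop}\label{prop:major}
There is a finite set $\mathcal F\subset\Sigma_n$ of expanding elements with the following property. For every $R\ge1$ there is a seed, whose values are words in $\mathcal F$ applied to $o$, such that for $Q$ large and $Q\le|q|\le2Q$,
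\[
\int_{\Maj(R)}S(\theta)e(-q\overline\theta)\,d\theta=Q^{-2}\bigl(\Psi(q/Q)\Sing_R(q)+O(1/R)\bigr),
\]
where $\Psi(q/Q)$ is positive and $\asymp1$. The constants here and in $|w_0|\asymp L$ are independent of $R$. Moreover,
\begin{equation}\label{eq:tail}
\sum_{|\den\vartheta|>R}|\widehat\mu(\vartheta)|^s\ll R^{-1/50}.
\end{equation}
\end{prop}

With these seeds, Lemmas \ref{lem:good} and \ref{lem:glue} show that every value of $(w,y)$ is the denominator of a point of type $M$, where $M$ does not depend on $R$ or $Q$. The same $M$ works in $\Sieg_{n'}$ for every $n'\ge n$.

\section{A brief digression on the case $n=1$}\label{sec:digression}

Let $\ell\equiv3\pmod4$ be prime, and let $h=(r/\ell,p/\ell)\in\Sieg_1$ be in lowest terms. From $|r|^2=2\ell\Re p$ we get $r=\ell u$ with $|u|^2$ even. An integer translation therefore moves $h$ to a point $(0,ia/\ell)$ with $a\in\Z$. If $h$ is of type $M$, comparison with the points $(0,ia'/b)$ gives $|a/\ell-a'/b|\ge1/(Mb)^2$ for all $a'/b\ne a/\ell$. So $a/\ell$ has bounded partial quotients.

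Removing the exceptional set in Theorem \ref{thm:almost} would thus include Zaremba's original conjecture for these primes. In higher dimensions the congruence $|r|^2\equiv0\pmod\ell$ has nonzero solutions, and this reduction does not occur.

\section{Proof of Proposition \ref{prop:minor}}\label{sec:minor}

Let $\pi:\C^{n+2}\to\C^{n+1}$ delete the coordinate $r_n$, and let $x=\pi w$. Since $y\in\C^{n+1}$,
\[
S(\theta)=\E\,\beta(\theta y),\qquad\text{where}\quad\beta(\xi)=\E\,e((x,\xi)),\quad\xi\in\C^{n+1}/\OO^{n+1}.
\]
For an isotropic vector $z$, the projection $\pi z$ determines $|r_n|^2$. By the divisor bound, $\pi$ is $O(Z^\delta)$-to-one on integral isotropic vectors of length $O(Z)$. We first use this to show that $x$ satisfies nearly the same large sieve inequality as a uniformly random lattice point.

\begin{lemma}\label{lem:energy}
There is an absolute constant $C$, independent of $\delta$, with the following property. Let $\Xi\subset\C^{n+1}/\OO^{n+1}$ have $O(1)$ points in each ball of radius $1/W$. Suppose each $\xi\in\Xi$ has the form $a_\xi/m_\xi+t_\xi/W$, with $a_\xi\in\OO^{n+1}$, $m_\xi\in\OO$, $|m_\xi|\le R$ and $|t_\xi|\ll R$. Then
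\[
\sum_{\xi\in\Xi}|\beta(\xi)|^2\ll R^{C\delta}.
\]
\end{lemma}

\begin{proof}
By duality and Cauchy--Schwarz, it suffices to show $\E|F(x)|^2\ll R^{C\delta}$ for $F(x)=\sum b_\xi e((x,\xi))$ with $\sum|b_\xi|^2=1$. We use the ordinary large sieve: if such a sum has $O(1)$ frequencies in each ball of radius $1/Z$, then $\sum_{|x|\ll Z}|F(x)|^2\ll Z^{2n+2}$.

Let $Z=R^{C_0}$, where $C_0$ is a large absolute constant. Suppose first that $Z>W^{1/2}$. By \eqref{eq:weight}, each value of $w$ has probability $O(W^{-(2n+2)+2\delta})$, as $Q$ is large in terms of $L$. The divisor bound and the large sieve give $\E|F(x)|^2\ll W^{3\delta}\le Z^{6\delta}$.

Now suppose $Z\le W^{1/2}$. For $X\in\C^{n+2}$ and $z\in\OO^{n+2}$ put
\[
\mathbf F(X;z)=\sum_\xi b_\xi\,e((\pi X,t_\xi))\,e((\pi z,a_\xi/m_\xi)),
\]
so that $F(x)=\mathbf F(w/W;w)$. For a Lipschitz function $\omega\ge0$ with compact support in $(0,\infty)^2$, an isotropic $X$ with $|X|\asymp1$, and $z\in\Gamma o$, put
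\[
\mathcal T_\omega(X,z)=\sum_{g\in\Gamma}\omega\Bigl(\frac{\Norm g}Z,\frac{|gX|}Z\Bigr)\bigl|\mathbf F(gX/Z;gz)\bigr|^2 .
\]
Factor $\gamma=\gamma_1\gamma_2$ with $\gamma_1\in\mathcal W_n(Z)$, and let $z=\gamma_2w_0$ and $X=Zz/W$. The possible words $\gamma_2$ have norm $\asymp W/(LZ)$, so their total weight is $O(1)$. Bounding $\wt(\gamma_1)$ by \eqref{eq:weight} and extending the sum over $\gamma_1$ to $\Gamma$, we obtain for a fixed $\omega$
\begin{equation}\label{eq:dominate}
\E|F(x)|^2\ll Z^{-(2n+2)+\delta}\sup_{X,z}\mathcal T_\omega(X,z).
\end{equation}

Expand the square in $\mathcal T_\omega$. There are $O(R^{O(1)})$ pairs $\xi,\xi'$. For each pair, split $\Gamma$ into cosets of $\Gamma(|m_\xi m_{\xi'}|^2)$ and apply Lemma \ref{lem:count} with $\Lambda\ll R$. The total error is $O(R^{O(1)}Z^{2n+2-\kappa})$, so for large $C_0$,
\[
\mathcal T_\omega(X,z)=\int_G\omega\Bigl(\frac{\Norm g}Z,\frac{|gX|}Z\Bigr)H(gX/Z)\,dg+O(Z^{2n+2}).
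\]
Here $H(X')\ge0$ is the average of $|\mathbf F(X';gz)|^2$ over $g\in\Gamma/\Gamma(D)$, for any $D$ divisible by all the $m_\xi$. It does not depend on $z\in\Gamma o$.

The group $G$ is transitive on isotropic vectors, so $X=g_0o$ with $g_0$ bounded. Substituting $gg_0^{-1}$ for $g$ and applying the last display twice gives
\[
\mathcal T_\omega(X,z)\le\mathcal T_{\omega'}(o,o)+O(Z^{2n+2})
\]
for a fixed larger cutoff $\omega'$. By (F3) and the divisor bound,
\[
\mathcal T_{\omega'}(o,o)\ll Z^\delta\sum_{x'\in\OO^{n+1},\ |x'|\ll Z}\Bigl|\sum_\xi b_\xi\,e\bigl((x',a_\xi/m_\xi+t_\xi/Z)\bigr)\Bigr|^2 .
\]
Distinct points $a_\xi/m_\xi$ are at least $R^{-2}$ apart, so $O(1)$ of these frequencies lie in any ball of radius $1/Z$. The large sieve and \eqref{eq:dominate} give $\E|F(x)|^2\ll Z^{2\delta}$.
\end{proof}

We turn to the vector $y=\gamma'o$. Let $y'$ be an independent copy of it. We need two observations.

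\begin{enumerate}
\item[(O1)] Let $\gamma_0$ be a proper prefix of $\gamma'$, possibly empty, and let $1\le Z\le Y/\Norm{\gamma_0}$. Condition on the shortest prefix $\gamma_1$ that extends $\gamma_0$ and has norm at least $Y/Z$. Then $y=\gamma_1z$ with $|z|\asymp Z$. The possible $z$ are pairwise non-proportional, and each has probability $O(Z^{-2n+\delta})$.
\item[(O2)] If $y\ne y'$ and $\gamma_0$ is the longest common prefix of their words, then
\[
|y\wedge y'|\ge|\form{y,y'}|\gg Y^2/\Norm{\gamma_0}^2 .
\]
The first inequality holds because the Gram determinant of $y,y'$ is $-|\form{y,y'}|^2$. The second is \eqref{eq:rho} for $\gamma_0^{-1}y$ and $\gamma_0^{-1}y'$, which lie in the images of $U$ under different letters.
\end{enumerate}

For $y\ne y'$, let $g\in\OO$ be the greatest common divisor of the coordinates of $y\wedge y'$. It is unchanged when an element of $\Gamma_{n-1}$ is applied to both vectors, and $m\mid g$ exactly when $y$ and $y'$ are proportional modulo $m$. Put
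\[
\Delta=\frac{Y^2|g|}{|y\wedge y'|}.
\]

\begin{lemma}\label{lem:moment}
If $n=3$, then $\E[\Delta^{2.1};\,y\ne y']\ll1$.
\end{lemma}

\begin{proof}
For nonzero $m\in\OO$ let $m^*=|\operatorname{lcm}(m,\overline m)|$. Write $m=km_0$ with $k$ the largest positive integer dividing $m$. Then $m^*\gg k|m_0|^2$, and so
\begin{equation}\label{eq:mstar}
\sum_{|m|\le X}\frac{|m|^2}{(m^*)^2}\ll\sum_{m_0}\frac X{|m_0|^3}\ll X .
\end{equation}

\emph{Claim.} Let $1\le Z\le|m|^{3/4}$. Consider pairwise non-proportional primitive isotropic vectors in $\OO^4$, of length $\asymp Z$, that are all proportional modulo $m$. There are at most $1+O(Z^4/(m^*)^2)$ of them.

We use a determinant argument of the kind introduced in \cite{BP}. For two of the vectors, both $\form{z,z'}$ and its conjugate $\form{z',z}$ are divisible by $m$. Hence $|\form{z,z'}|\ge m^*$, which gives $m^*\ll Z^2$ and $\rho(z,z')\gg\sqrt{m^*}/Z$. The determinant of any four of the vectors is divisible by $m^3$. Cover the sphere by $O(1)$ balls so small that four vectors from one ball have determinant of modulus less than $Z^4\le|m|^3$. The vectors from each ball then lie in a hyperplane, and (F2) proves the claim.

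Now condition on the words of $y$ and $y'$ both beginning with a proper prefix $\gamma_0$. Put $Y_1=Y/\Norm{\gamma_0}$, $y_1=\gamma_0^{-1}y$ and $y_1'=\gamma_0^{-1}y'$. We show that $\E[|g|^{2.1};\,y\ne y']\ll1$, uniformly in $\gamma_0$.

\textbf{Case 1: $|g|\le Y_1^{4/3}$.} Fix $y'$, and use (O1) and the claim with $Z=|m|^{3/4}$. This gives
\[
\Prob(m\mid g)\ll|m|^\delta\bigl(|m|^{-9/2}+|m|^{-3/2}(m^*)^{-2}\bigr).
\]
After multiplication by $|m|^{2.1}$ this is summable, by \eqref{eq:mstar}.

\textbf{Case 2: $Y_1^{4/3}<|g|\le Y_1^{7/4}$.} Take $Z=Y_1$. One of the vectors counted in the claim is $y_1'$ itself, so $\Prob(y\ne y',\ m\mid g)\ll Y_1^{-2+\delta}(m^*)^{-2}$. By \eqref{eq:mstar}, the contribution is $O(Y_1^{-2+\delta+1.925})=O(1)$.

\textbf{Case 3: $|g|>Y_1^{7/4}$.} The vector $(y_1\wedge y_1')/g\in\OO^6$ has length $O(Y_1^{1/4})$, so $y_1$ and $y_1'$ span one of $O(Y_1^3)$ planes. By (F1) and (F2), each of them lies in a given plane with probability $O(Y_1^{-4+\delta})$. Since $|g|\ll Y_1^2$, the contribution is $O(Y_1^{3-8+2\delta+4.2})=O(1)$.

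Finally, (O2) gives $\Delta\ll|g|\Norm{\gamma_0}^2$ when $\gamma_0$ is the longest common prefix. By \eqref{eq:weight} for $\mathcal A_2$,
\[
\E[\Delta^{2.1};\,y\ne y']\ll\sum_{\gamma_0}\wt(\gamma_0)^2\Norm{\gamma_0}^{4.2}\le\sum_{\gamma_0}\frac{\wt(\gamma_0)}{\Norm{\gamma_0}}\le\sum_{k\ge0}2^{-k}.\qedhere
\]
\end{proof}

Let $P(\theta,\theta')$ be the probability that
\begin{equation}\label{eq:coincide}
\theta y-\theta'y'=k+O(1/W)\quad\text{for some }k\in\OO^{n+1},
\end{equation}
with a fixed implied constant.

\begin{lemma}\label{lem:coincide}
Let $1\le R\le Q$.
\begin{enumerate}
\item[(a)] If $n=1$, then $\int P(\theta,\theta')\,d\theta'\ll Q^{-2}R^{-1/20}$ for every $\theta\notin\Maj(R)$.
\item[(b)] If $n=3$, then $\int_{\theta\notin\Maj(R)}\int P(\theta,\theta')\,d\theta'\,d\theta\ll Q^{-4}R^{-1/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\theta,y,y'$, the $\theta'$ satisfying \eqref{eq:coincide} have measure $O(Q^{-2})$. Indeed, the difference $\eta$ of two solutions has $\eta y'=k+O(1/W)$. The integral vector $k\wedge y'$ is $O(Y/W)$, so it vanishes. Since $y'$ is primitive, $\eta\in\OO+O(1/Q)$.

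(a) Let $d=\det(y,y')$. If \eqref{eq:coincide} holds, then
\[
|d|\ll Y^2,\qquad d\theta=b+O(Y^2/Q)\quad\text{for some }b\in\OO .
\]
Two solutions $(d,b)$ and $(d',b')$ of these conditions have $bd'-b'd=O(Y^4/Q)$, so $bd'=b'd$. Thus all solutions with $d\neq0$ give the same reduced fraction $b/d=a/m$, which depends only on $\theta$. They satisfy $m\mid d$ and $|d||\theta-a/m|\ll Y^2/Q$. As $\theta\notin\Maj(R)$, either $d$ is divisible by a fixed $m$ with $|m|>R$, or $|d|\ll Y^2/R$.

Let $Z$ be a small constant times $\min(R^{1/2},Y)$. We may assume $Z\ge1$, since otherwise $R\ll1$. In the first case, fix $y'$ and apply (O1). Two admissible vectors $z$ would have a nonzero determinant that is divisible by $m$ and smaller than $|m|$, so there is at most one. In the second case, (O2) shows that the two words have the same prefix in $\mathcal W_0(Z)$. Either event has probability $O(Z^{-2+\delta})=O(R^{-1/5})$, which proves (a).

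(b) The event $y=y'$ contributes $O(Q^{-2}Y^{-6+\delta})=O(Q^{-4.05})$.

Suppose $y\ne y'$. Let $\Pi$ be the plane they span, and let $\omega=(y\wedge y')/g$. The torus $\Pi/(\Pi\cap\OO^4)$ has volume $|\omega|^2$, and $(\theta,\theta')\mapsto\theta y-\theta'y'$ is a surjective homomorphism onto it. The value of $\omega\wedge k$ determines $k$ modulo $\Pi\cap\OO^4$. So for each such value, the pairs $(\theta,\theta')$ satisfying \eqref{eq:coincide} have measure
\[
O(W^{-4}|\omega|^{-2})=O(Q^{-4}\Delta^2).
\]

If $\omega\wedge k=0$, write $k=\vartheta y-\vartheta'y'$. Then $k\wedge y'=\vartheta g\omega$, so $|\den\vartheta|\le|g|\ll\Delta$. Taking the wedge of \eqref{eq:coincide} with $y'$ gives $|\theta-\vartheta|\ll\Delta/Q$. Hence $\theta\notin\Maj(R)$ forces $\Delta\gg R$. By Lemma \ref{lem:moment}, these terms contribute $O(Q^{-4}R^{-1/10})$.

If $\omega\wedge k\neq0$, then \eqref{eq:coincide} gives
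\[
1\le|\omega\wedge k|\ll|\omega|/W\ll Y^2/W=Q^{0.03}.
\]
So $\Delta=Y^2/|\omega|\ll Q^{0.03}$, and there are $O(Q^{0.24})$ possible values of $\omega\wedge k\in\bigwedge^3\OO^4$. Each value confines $y$ to a hyperplane, an event of probability $O(Y^{-2+\delta})=O(Q^{-0.68})$ by (F1) and (F2). These terms contribute $O(Q^{-4+0.06+0.24-0.68})$. Since $R\le Q$, this proves (b).
\end{proof}

We can now prove the proposition. Let $R\le Q$, let $\mathfrak m=\Maj(2R)\setminus\Maj(R)$, and let $f\ge0$ be supported on $\mathfrak m$. Let $\tau$ be the image of $f(\theta)\,d\theta\,d\Prob(y)$ under $(\theta,y)\mapsto\theta y$, so that $\int f|S|\le\int|\beta|\,d\tau$.

Cut $\C^{n+1}/\OO^{n+1}$ into cubes of side $\asymp1/W$. Every point in the support of $\tau$ has the form required by Lemma \ref{lem:energy}, with $2R$ in place of $R$. Applying Cauchy--Schwarz over the cubes gives
\[
\int f|S|\ll R^{C\delta/2}\Bigl(\sum_{\text{cubes }I}\tau(I)^2\Bigr)^{1/2}\le R^{C\delta/2}\Bigl(\iint f(\theta)f(\theta')P(\theta,\theta')\,d\theta\,d\theta'\Bigr)^{1/2}.
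\]
For $n=3$, take $f=1_{\mathfrak m}$. Lemma \ref{lem:coincide}(b) gives $\int_{\mathfrak m}|S|\ll Q^{-2}R^{C\delta/2-1/40}$. For $n=1$, take $f=|S|1_{\mathfrak m}$ and use $2f(\theta)f(\theta')\le f(\theta)^2+f(\theta')^2$. Lemma \ref{lem:coincide}(a) gives $\int_{\mathfrak m}|S|^2\ll Q^{-2}R^{C\delta-1/20}$.

Choose $\delta$ with $C\delta\le1/100$ and sum over dyadic $R$. Since $\Maj(R)=\C/\OO$ for $R\ge Q$, the proposition follows.

\section{Proof of Proposition \ref{prop:major}}

We need seeds whose size, phase and residue class can be prescribed independently, and to any accuracy, without enlarging the alphabet.

\begin{lemma}\label{lem:seed}
There are a finite set $\mathcal F\subset\Sigma_n$ of expanding elements and a unit vector $w^*\in U$ with the following property. Let $\lambda$ be a random variable with values in a compact subset of $\C^\times$, let $D\ge1$, and let $\epsilon>0$. Then there are $L\ge1$ and a random vector $w_0$ such that:
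\begin{enumerate}
\item[(i)] $w_0$ takes finitely many values, each a word in $\mathcal F$ applied to $o$;
\item[(ii)] $|w_0/L-\lambda w^*|\le\epsilon$;
\item[(iii)] $w_0\bmod D$ is uniform on $\Gamma o\bmod D$ and independent of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_j=(JT_{h_j})^2\in\Gamma$, where $h_1=(0,20i)$, $h_2=(0,21i)$ and $h_3=(2,2+20i)$ lie in $\Sieg_1\subset\Sieg_n$. Each $JT_{h_j}$ maps $U'$ into $\{|p|\le|q|/17\}$ and at least doubles lengths there. So the $\sigma_j$ are expanding elements of $\Sigma$.

Let $\lambda_j$ be the eigenvalue of $\sigma_j$ of largest modulus. Then $\lambda_1=-(10+\sqrt{99})^2$ and $\lambda_2=-(21+\sqrt{437})^2/4$ are units of different real quadratic fields, so they are multiplicatively independent. On $\C^3$, the characteristic polynomial of $-JT_{h_3}$ is
\[
X^3-(1+20i)X^2+(1-20i)X-1 .
\]
None of $\pm1,\pm i$ is a root, so it is irreducible over $\Q(i)$. Its roots are $\alpha$, $\overline\alpha/\alpha$ and $1/\overline\alpha$, where $|\alpha|>1$ and $\lambda_3=\alpha^2$. Being conjugate to $\alpha$, the number $\overline\alpha/\alpha$ is not a root of unity. Hence $\lambda_1^N,\lambda_2^N,\lambda_3^N$ generate a dense subgroup of $\C^\times$ for every $N\ge1$.

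The limits $P_j=\lim_{a\to\infty}\sigma_j^a/\lambda_j^a$ have rank one. By \eqref{eq:growth}, they send $U'$ to nonzero vectors with $|p|\le|q|/17$. The only isotropic line in $\ker P_j$ is the repelling line of $\sigma_j$, and these lines differ for $j=1,2$. So for each $g$ in a finite generating set of $\Gamma$ there is $j\in\{1,2\}$ with $P_jgP_1\ne0$. Then $\sigma_j^ag\sigma_1^a$ is an expanding element of $\Sigma$ for some large $a$.

Let $\mathcal F$ consist of these elements and the $\sigma_j$. It generates $\Gamma$ as a group, so its words map onto every finite quotient of $\Gamma$. Let $w^*$ be a unit vector in the image of $P_1$.

For each class in $\Gamma o\bmod D$, choose a word $\tau$ with $\tau o$ in that class. Let $N=[\Gamma:\Gamma(D)]$. For positive multiples $a_j$ of $N$, the vector
\[
\sigma_1^{a_1}\sigma_2^{a_2}\sigma_3^{a_3}\tau o=\lambda_1^{a_1}\lambda_2^{a_2}\lambda_3^{a_3}\bigl(c_\tau w^*+\text{error}\bigr)
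\]
lies in the same class. Here $c_\tau\ne0$, and the error tends to $0$ as $\min a_j\to\infty$.

Choose the class uniformly and independently of $\lambda$. By density and compactness, we can choose $b_j\in N\Z$ from a finite set so that $|c_\tau\prod\lambda_j^{b_j}-\lambda|\le\epsilon/2$. Take $a_j=b_j+a$, where $a$ is a fixed large multiple of $N$ for which $(\lambda_1\lambda_2\lambda_3)^a$ has argument close to $0$. The lemma holds with $L=|\lambda_1\lambda_2\lambda_3|^a$.
\end{proof}

Put $\zeta=L(\gamma w^*,y)/Q$. By \eqref{eq:UU} and \eqref{eq:growth}, $\zeta$ lies in a fixed compact annulus in $\C^\times$, whatever $L$ is. Fix a smooth probability density $\phi$, compactly supported in $\C^\times$, such that $\phi(z/\zeta)\gg1$ for all $\zeta$ in this annulus and $1\le|z|\le2$.

Apply Lemma \ref{lem:seed} with $\lambda$ of density $\phi$ and independent of $\gamma$ and $\gamma'$. Take $D$ divisible by every nonzero $m\in\OO$ with $|m|\le R$, and take $\epsilon$ to be a small constant times $R^{-8}$. Then $|w_0|\asymp L$ uniformly in $R$, and
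\[
(w,y)/Q=\lambda\zeta+O(R^{-8}).
\]
The number $(w,y)$ is the first coordinate of $\gamma'^\dagger\gamma w_0$. So modulo $D$ it has law $\mu$, independently of $\lambda\zeta$. The variable $\lambda\zeta$ has density $\Psi(z)=\E\,|\zeta|^{-2}\phi(z/\zeta)$, which is $\asymp1$ on $1\le|z|\le2$. Its transform $\widehat\Psi(t)=\E\,e(\lambda\zeta\overline t)$ decays rapidly, uniformly in all parameters. For $|\den\vartheta|\le R$ we get
\begin{equation}\label{eq:arc}
S(\vartheta+t/Q)=\widehat\mu(\vartheta)\widehat\Psi(t)+O(|t|R^{-8}).
\end{equation}
For large $Q$, the set $\Maj(R)$ is a disjoint union of $O(R^4)$ discs. Integrating \eqref{eq:arc} over them and applying Fourier inversion to $\Psi$ gives the asymptotic formula.

To prove \eqref{eq:tail}, use the seed built for some $R'>R$. There is a constant $t_0\in(0,1)$ with $|\widehat\Psi(t)|\ge1/2$ for $|t|\le t_0$. For large $Q$, the discs of radius $t_0/Q$ about the points $\vartheta$ with $R<|\den\vartheta|\le R'$ are disjoint and miss $\Maj(R)$. So \eqref{eq:arc} and Proposition \ref{prop:minor} give
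\[
\sum_{R<|\den\vartheta|\le R'}|\widehat\mu(\vartheta)|^s\ll R^{-1/50}+R'^{-4}.
\]
Letting $R'\to\infty$ completes the proof.

\section{Proof of Theorem \ref{thm:all}}

We first check that there are no local obstructions.

\begin{lemma}\label{lem:local}
The measure $\mu_\ell$ is invariant under multiplication by $\OO_\ell^\times$. Let $q\in\OO_\ell$, with $q\ne0$ if $n=1$. Then $\mu_\ell$ dominates a positive multiple of Haar measure on a neighborhood of $q$.
\end{lemma}

\begin{proof}
Invariance holds because $\operatorname{diag}(t,\overline t/t,1,\dots,1,1/\overline t)\in G(\Z_\ell)$ for $t\in\OO_\ell^\times$.

The orbit map $k\mapsto ko$ is a submersion to the cone $|r|^2=2\Re(q\overline p)$. The first coordinate is a submersion on this cone wherever $(q,r)\ne0$. So it suffices to find a point $(q,r,p)\in G(\Z_\ell)o$ with $(q,r)\ne0$. As $n$ is odd, $-J\in\Gamma$. Hence the orbit contains $-JT_{(-r,q)}o=(q,r,1)$ whenever $r\in\OO_\ell^n$ and $|r|^2=2\Re q$.

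For $n=3$, take $r_3=1$ and write $2\Re q-1$ as a sum of four squares in $\Z_\ell$. For $n=1$, we need $2\Re q$ to be a norm from $\OO_\ell$ after $q$ has been multiplied by a unit. If $\ell$ splits, everything is a norm. Otherwise we can arrange that $q=i\ell^j$, or that $\ell=2$ and $q=(1+i)2^j$. Then $2\Re q$ is $0$ or $2^{j+1}$, and both are norms.
\end{proof}

Let $n=3$. By \eqref{eq:tail}, the Fourier series of $\mu$ converges absolutely. So $\mu$ has a continuous density $\Sing$, and $\Sing_R=\Sing+O(R^{-1/50})$ uniformly. We have $\Sing=\prod_\ell\Sing_\ell$, where $\Sing_\ell$ is the continuous density of $\mu_\ell$, and $\prod_{\ell>X}\Sing_\ell\to1$ uniformly as $X\to\infty$. Each $\Sing_\ell$ is everywhere positive by Lemma \ref{lem:local}. By compactness, $\inf\Sing>0$.

Propositions \ref{prop:minor} and \ref{prop:major} now give, for $Q\le|q|\le2Q$,
\[
Q^2\,\Prob\bigl((w,y)=q\bigr)=\Psi(q/Q)\Sing(q)+O(R^{-1/50}).
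\]
Fix $R$ so large that the right side is positive. Then every sufficiently large $q$ is a value of $(w,y)$. As noted after Proposition \ref{prop:major}, it is therefore the denominator of a point of type $M$ in every $\Sieg_n$ with $n\ge3$.

Finitely many $q$ remain. Multiplying by a unit, we may assume $\Re q\ge0$. The four-square theorem gives an isotropic vector $(q,r,1)$. By \eqref{eq:type} and (F1), the corresponding point is of type $|q|^{1/2}$. Enlarging $M$ completes the proof.

\section{Proof of Theorem \ref{thm:almost}}

Let $n=1$. By Lemma \ref{lem:digits}, we can choose $A$, independently of $R$ and $Q$, so that no value of $(w,y)$ lies in $\mathcal E$. It suffices to prove both estimates in the annulus $Q\le|q|\le2Q$.

\textbf{All Gaussian integers.} By \eqref{eq:tail}, $\mu$ has a density $\Sing\in L^2(\widehat\OO)$, and $\Sing_R\to\Sing$ in $L^2$. By Lemma \ref{lem:local}, each $\mu_\ell$ is then equivalent to Haar measure. Kakutani's theorem \cite{Kakutani} says that two product measures with equivalent factors are either equivalent or mutually singular. Hence $\Sing>0$ almost everywhere.

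Let $E(q)=\int_{\theta\notin\Maj(R)}S(\theta)e(-q\overline\theta)\,d\theta$. By Parseval's identity and Proposition \ref{prop:minor}, we have $|E(q)|\le Q^{-2}R^{-1/200}$ for all but $O(Q^2R^{-1/100})$ values of $q$. If $q\in\mathcal E$ lies in the annulus and satisfies this bound, then Proposition \ref{prop:major} gives $|\Sing_R(q)|\le C_1R^{-1/200}$ for a constant $C_1$. Since $\Sing_R$ is periodic,
\[
\limsup_{Q\to\infty}\frac{\#\{q\in\mathcal E:Q\le|q|\le2Q\}}{Q^2}\ll R^{-1/100}+\operatorname{Haar}\{|\Sing_R|\le C_1R^{-1/200}\}.
\]
The right side tends to $0$ as $R\to\infty$, because $\Sing_R$ converges in measure to an almost everywhere positive function.

\textbf{Gaussian primes.} Let $\varphi$ and $\mob$ be the Euler and M\"obius functions of $\OO$. Sums over moduli are taken up to units. By Lemma \ref{lem:local}, $\widehat\mu(\vartheta)$ depends only on $\den\vartheta$. Evaluating Ramanujan sums, we find for every prime $q$ with $|q|>R$ that
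\[
\Sing_R(q)=\sum_{|m|\le R}\mob(m)\widehat\mu(1/m).
\]
This series converges absolutely, since Cauchy--Schwarz and \eqref{eq:tail} give
\[
\sum_{R<|m|\le2R}|\widehat\mu(1/m)|\ll R^{-1/100}\Bigl(\sum_{R<|m|\le2R}\frac1{\varphi(m)}\Bigr)^{1/2}\ll R^{-1/100}.
\]
Its Euler factor at $\ell$ is $\mu_\ell(\OO_\ell^\times)/\operatorname{Haar}(\OO_\ell^\times)$, which is positive. So $\Sing_R(q)\gg1$ for these primes once $R$ is large.

Let $f(q)=\log Q$ if $q$ is a prime of $\mathcal E$ in the annulus, and $f(q)=0$ otherwise. Put $\widehat f(\theta)=\sum f(q)e(-q\overline\theta)$. We claim that for all $R\geq1$,
\begin{equation}\label{eq:primes}
\int_{\Maj(R)}|\widehat f|^2\ll Q^2\log2R .
\end{equation}
Parseval's identity gives $\int|\widehat f|^2\ll Q^2\log Q$, which suffices if $R>Q^{1/20}$. For smaller $R$ we use a device from the large sieve for primes (compare \cite{BD}). Let $m$ be squarefree, with $|m|\le Q^{1/4}$ and no prime factor of modulus at most $R$. Then $\sum_{\den\vartheta=m}\widehat f(\theta+\vartheta)=\mob(m)\widehat f(\theta)$, so
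\[
\frac{|\widehat f(\theta)|^2}{\varphi(m)}\le\sum_{\den\vartheta=m}|\widehat f(\theta+\vartheta)|^2 .
\]
As $m$ and $\vartheta$ vary, the translates $\Maj(R)+\vartheta$ are disjoint, because their centers are at least $R^{-2}Q^{-1/2}$ apart. Mertens' estimates give $\sum_m1/\varphi(m)\gg\log Q/\log2R$. Integrating over $\Maj(R)$ and summing over $m$ proves \eqref{eq:primes}.

Since $f$ is supported on $\mathcal E$, we have $\int S\widehat f=\E f((w,y))=0$. By Proposition \ref{prop:minor}, \eqref{eq:primes} and Cauchy--Schwarz on dyadic pieces, the part of this integral outside $\Maj(R)$ is $O(R^{-1/200})$. By Proposition \ref{prop:major}, the part over $\Maj(R)$ is $\gg Q^{-2}\sum f(q)$ when $R$ is large. Hence
\[
\limsup_{Q\to\infty}Q^{-2}\sum_qf(q)\ll R^{-1/200}.
\]
Letting $R\to\infty$ completes the proof.

\end{document}
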